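\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=magenta]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{setup}[theo]{Setting}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OX}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Three-folds with nef anti-canonical bundle via Koebe's theorem]
{Compact K\"ahler three-folds with nef anti-canonical bundle via Koebe's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

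\begin{abstract}
We give a short proof of the structure theorem of Matsumura and Wu
for non-projective compact K\"ahler three-folds with nef anti-canonical bundle.
The main step shows that, when such a three-fold is uniruled,
a non-zero holomorphic $2$-form on it vanishes nowhere.
To this end, we extend the bidifferential $dz\,dw/(z-w)^2$ of the rational fibers
across their degenerations by Koebe's one-quarter theorem, and compute one intersection number.
Neither the Minimal Model Program nor positivity theorems for direct image sheaves are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Background and the main results}\label{subsec1-1}

This paper concerns the three-dimensional case of the following conjecture.

\begin{conj}\label{conj-main}
Every compact K\"ahler manifold $X$ with $-K_X$ nef admits a locally constant fibration
$\varphi\colon X\to Y$ with rationally connected fibers
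onto a compact K\"ahler manifold $Y$ with $c_1(Y)=0$.
\end{conj}

Here \textit{locally constant} means that $X$ is isomorphic over $Y$ to $(\widetilde Y\times X_y)/\pi_1(Y)$,
where $\widetilde Y$ is the universal cover and $\pi_1(Y)$ acts on the fiber $X_y$
through a representation $\pi_1(Y)\to\operatorname{Aut}(X_y)$.

The projective case is due to Cao and H\"oring \cite{Cao19,CH19}
(see \cite{MWa} for the formulation with locally constant fibrations).
In the K\"ahler case, the Albanese map was studied in \cite{DPS01,NW25},
and Matsumura and Wu \cite{MWu} settled dimension three by proving the two theorems below.

\begin{theo}\label{theo-main}
Conjecture \ref{conj-main} holds for three-folds.
\end{theo}

\begin{theo}\label{theo-non-proj}
If $X$ is a non-projective compact K\"ahler three-fold and $-K_X$ is nef,
then some finite \'etale cover $X'$ of $X$ satisfies one of the following$:$
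\begin{itemize}
\item $c_1(X')=0$$;$
\item $X'\cong S\times\PP^1$ for a K3 surface $S$$;$
\item $X'\cong\PP(\mathcal V)$ for a numerically flat vector bundle $\mathcal V$ of rank $2$
on a complex torus of dimension $2$.
\end{itemize}
\end{theo}

Their proof runs the Minimal Model Program for K\"ahler three-folds.
It describes the resulting Mori fiber space by means of $\mathbb Q$-conic bundles,
the positivity of direct images, and orbifold vector bundles,
and then excludes flips and divisorial contractions case by case.
Matsumura, Wang, Wu, and Zhang \cite{MWWZ} have since proved Conjecture \ref{conj-main} in all dimensions.
They extend the method of Cao and H\"oring, using a projectivity criterion for morphisms,
singular Hermitian metrics on direct images, and a flatness criterion for pseudo-effective sheaves.

Our purpose is to prove Theorems \ref{theo-main} and \ref{theo-non-proj} without these tools.
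As in \cite{MWu}, the projective case of Theorem \ref{theo-main} is quoted from Cao and H\"oring;
their theorem is used nowhere else.
Everything that concerns non-projective three-folds follows from the next statement,
which we prove directly on $X$, with no passage to a cover.

\begin{theo}\label{theo-bundle}
If $X$ is a non-projective compact K\"ahler three-fold with $-K_X$ nef and $c_1(X)\ne0$,
then $X$ is a locally constant $\PP^1$-bundle over a K3 surface or a complex torus of dimension $2$.
\end{theo}

\subsection{Strategy of the proof of Theorem \ref{theo-bundle}}\label{subsec1-2}

Let $X$ be as in Theorem \ref{theo-bundle}, and put $L:=-K_X$.
We begin with the standard reduction, which is also the starting point of \cite{MWu}.
If $K_X$ were pseudo-effective, a positive current in $c_1(K_X)$ would have mass
$K_X\cdot\omega^2\le0$ for a K\"ahler form $\omega$, and $c_1(X)$ would vanish.
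A compact K\"ahler three-fold whose canonical bundle is not pseudo-effective
is uniruled \cite[Corollary 1.2]{Bru06}.
Hence the MRC (maximally rationally connected) fibration $f\colon X\dashrightarrow R$,
an almost holomorphic map with rationally connected general fiber \cite{Cam92}, has $\dim R\le2$.
By Kodaira's projectivity criterion, $X$ carries a holomorphic $2$-form $\sigma\ne0$.
Rationally connected manifolds have no non-zero holomorphic forms of positive degree, so $\dim R\neq0$.
If $\dim R=1$, the exact sequence
$0\to\Omega^1_M\to\Omega^2_X|_M\to\Omega^2_M\to0$ on a general fiber $M$ gives $\sigma=0$ for the same reason.
Therefore $\dim R=2$, and the general fiber of $f$ is $\PP^1$.

The difficulty is to exclude degenerate fibers and indeterminacy points of $f$.
We do so by showing that $\sigma$ has no zeros.
Instead of improving the model of $f$, we work on the normalization $W$ of the closure in $X\times X$
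of the set of pairs of points lying in the same general fiber.
Let $p_1,p_2\colon W\to X$ be the projections and $\Delta\subset W$ the diagonal.
The M\"obius invariant expression $dz\,dw/(z-w)^2$ defines a meromorphic section of $-p_1^*L-p_2^*L$
with a double pole along $\Delta$.
Koebe's theorem, applied to the local flows defined by $\sigma$,
shows that this section has no other poles and that every zero of $\sigma$ produces a zero of the section.
Thus
\begin{equation}\label{eq-intro}
2\Delta\sim p_1^*L+p_2^*L+P'
\end{equation}
for an effective divisor $P'$, which is non-zero if $\sigma$ has a zero.
Now intersect \eqref{eq-intro} with $p_1^*\omega^2\cdot p_2^*L$.
The terms $2\Delta$ and $p_1^*L$ cancel because $L$ has degree $2$ on the fibers.
The other two terms are non-negative because $L$ is nef, so both vanish,
and Zariski's lemma then gives $P'=0$.
This is the content of Section \ref{sec3}.
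In Section \ref{sec4}, Reeb stability makes $X$ a $\PP^1$-bundle over a surface with trivial canonical bundle,
and we find a flat structure on this bundle by using \eqref{eq-intro} once more.

Several ingredients have predecessors.
The $2$-form of a non-projective three-fold and its kernel foliation were exploited in \cite{CP00,Bru06}.
Proving first that the MRC foliation is regular and then applying Reeb stability is the scheme of \cite{CH19};
see \cite{Dru17,Ou25} for foliations with nef anti-canonical class on projective manifolds.
Diagonals of fiber products appear in \cite{Cao19,CH19,MWu}, following Viehweg, as a tool for studying direct images.
Our intersection identity takes the place of the formula for $\varphi_*(K_X^2)$ on a conic bundle,
which is used in \cite{PS98,MWu}; unlike that formula, it requires no information on the degenerate fibers.
Koebe's theorem was applied to families of curves by Nishino (see \cite[Section 2.2]{Bru10}).
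What appears to be new is the extension result, Proposition \ref{prop-ext},
and its application in Theorem \ref{theo-zero}.
The argument needs one-dimensional fibers, and does not recover the higher-dimensional results of \cite{MWWZ}.

\subsection*{Notation and Conventions}

Manifolds are connected, and tensor products of line bundles are written additively.
We set $\DD_r:=\{t\in\CC\mid |t|<r\}$.
A line bundle on a compact K\"ahler manifold $(X,\omega)$ is \textit{nef} if, for every $\e>0$,
its first Chern class contains a smooth form $\theta_\e\ge-\e\omega$.
For a vector bundle $E$, the bundle of one-dimensional quotients is denoted by $\PP(E)$.
We call $E$ \textit{nef} if $\OX_{\PP(E)}(1)$ is nef, and \textit{numerically flat} if $E$ and $E^*$ are nef.
A \textit{$\PP^1$-bundle} is a proper holomorphic submersion with fibers $\PP^1$;
it is locally trivial by the Fischer--Grauert theorem.

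\section{Preliminary Results}\label{sec2}

\subsection{The invariant bidifferential on the projective line}\label{subsec2-1}

The meromorphic section
$$
\beta:=\frac{dz\otimes dw}{(z-w)^2}
$$
of $K_{\PP^1}\boxtimes K_{\PP^1}$ is symmetric and invariant under the diagonal action of $\mathrm{PGL}_2(\CC)$.
It has a double pole along the diagonal, and no other zeros or poles.
By invariance, $\beta$ is defined on $X\times_SX$ for every $\PP^1$-bundle $X\to S$, and shows that
\begin{equation}\label{eq-diag}
2\Delta\sim p_1^*T_{X/S}+p_2^*T_{X/S},
\end{equation}
where $\Delta$ is the diagonal and $p_1,p_2$ are the projections.

The following estimate is a variant of Lavrentiev's classical inequality for non-overlapping domains.

\begin{lemm}\label{lem-koebe}
Let $g\colon\DD_\rho\to\PP^1$ and $h\colon\DD_r\to\PP^1$ be holomorphic maps with disjoint images.
If $h$ is injective, then
$$
|\beta(g'(0),h'(0))|\le\frac4{\rho r}.
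$$
\end{lemm}

\begin{proof}
By invariance, we may assume that $g(0)=\infty$ and $h(0)=0$.
Then $h$ is a univalent function, and by Koebe's one-quarter theorem
its image contains $\DD_c$ with $c:=r|h'(0)|/4$.
Hence $u:=1/g$ satisfies $|u|\le1/c$, and Cauchy's estimate gives $|u'(0)|\le1/(c\rho)$.
In the coordinate $\zeta=1/z$ we have $\beta=-d\zeta\otimes dw/(1-\zeta w)^2$,
so the left-hand side equals $|u'(0)h'(0)|$.
\end{proof}

\subsection{Integral curves of holomorphic vector fields}\label{subsec2-2}

The discs to which we apply Lemma \ref{lem-koebe} will be integral curves.
The point of (1) below is that the radius stays uniform near a zero of the vector field.

\begin{lemm}\label{lem-flow}
Let $v$ be a holomorphic vector field on a complex manifold $U$, and let $a\in U$.
Write $\gamma_x$ for the solution of $\gamma_x'=v(\gamma_x)$ with $\gamma_x(0)=x$.
\begin{itemize}
\item[$(1)$] There exists $r>0$ such that, for all $x$ near $a$,
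the map $\gamma_x\colon\DD_r\to U$ is defined, and is injective if $v(x)\ne0$.
\item[$(2)$] If $v(a)=0$ and $\rho>0$ is arbitrary,
then $\gamma_x\colon\DD_\rho\to U$ is defined for all $x$ sufficiently near $a$.
\end{itemize}
\end{lemm}

\begin{proof}
Work in a coordinate ball centered at $a$ on which $\|dv\|\le C$.
For small $r$ and all $x$ near $a$, the solution exists on $\DD_r$ and stays in this ball.
We may assume that $e^{Cr}\le3/2$.
Gronwall's inequality along rays, applied to $\gamma_x''=dv(\gamma_x)\gamma_x'$, gives
$$
|\gamma_x'(t)-v(x)|\le(e^{C|t|}-1)|v(x)|\le\tfrac12|v(x)|.
$$
Integrating over a segment, we obtain $|\gamma_x(t)-\gamma_x(t')|\ge\frac12|v(x)||t-t'|$, which proves (1).
If $v(a)=0$, Gronwall's inequality gives $|\gamma_x(t)-a|\le e^{C|t|}|x-a|$.
Hence the solution exists on $\DD_\rho$ once $e^{C\rho}|x-a|$ is less than the radius of the ball.
\end{proof}

\subsection{Fibrations and numerically flat vector bundles}\label{subsec2-3}

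We collect here the known results used in Sections \ref{sec3} and \ref{sec4}.
The first is Zariski's lemma, and the second is a form of Reeb's stability theorem.

\begin{lemm}[{\cite[Lemma III.8.2]{BHPV}}]\label{lem-zariski}
Let $M\to T$ be a proper surjective holomorphic map with connected fibers from a smooth surface to a disc.
If $Q\neq0$ is a divisor whose support is a proper subset of one fiber, then $Q^2<0$.
\end{lemm}

\begin{theo}[{\cite[Corollary 2.11]{Hor07}}]\label{theo-reeb}
Let $X$ be a compact K\"ahler manifold and $F\subset T_X$ an integrable subbundle
having a compact rationally connected leaf.
Then the leaves of $F$ are the fibers of a holomorphic submersion onto a compact complex manifold.
\end{theo}

\begin{theo}[{\cite[Proposition 1.8, Theorem 1.18]{DPS94}}]\label{theo-dps}
Let $S$ be a compact K\"ahler manifold.
\begin{itemize}
\item[$(1)$] A line bundle on $S$ is nef if its pull-back by a finite surjective map
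from a compact complex manifold is nef $($see also \cite{Pau98}$)$.
\item[$(2)$] A numerically flat vector bundle on $S$ has a filtration by subbundles
whose successive quotients are Hermitian flat.
\end{itemize}
\end{theo}

\section{The Bidifferential of the MRC Fibration}\label{sec3}

In this section, we prove that the $2$-form $\sigma$ has no zeros.
The nefness of $-K_X$ is not needed until Subsection \ref{subsec3-3}.

\subsection{The foliation and its graph}\label{subsec3-1}

\begin{setup}\label{setup}
Let $(X,\omega)$ be a compact K\"ahler three-fold with a holomorphic $2$-form $\sigma\ne0$,
and let $f\colon X\dashrightarrow R$ be an almost holomorphic map onto a compact surface with general fiber $\PP^1$.
We fix dense Zariski open sets $X_0\subset X$ and $R_0\subset R_{\rm reg}$
such that $f\colon X_0\to R_0$ is a $\PP^1$-bundle.
The line bundle $L:=-K_X$ has degree $2$ on its fibers.
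\end{setup}

In the exact sequence
\begin{equation}\label{eq-forms}
0\to f^*K_{R_0}\to\Omega^2_{X_0}\to f^*\Omega^1_{R_0}\otimes\Omega^1_{X_0/R_0}\to0,
\end{equation}
the last term restricts to $\OX_{\PP^1}(-2)^{\oplus2}$ on each fiber.
Hence $\sigma|_{X_0}$ is the pull-back of a $2$-form on $R_0$.
Through the isomorphism $\Omega_X^2\cong T_X\otimes K_X$, we regard $\sigma$ as a morphism $L\to T_X$;
over $X_0$ it takes values in $T_{X_0/R_0}$.
Let $D\ge0$ be the zero divisor of $\sigma$. We obtain a morphism
$$
F:=L+D\longrightarrow T_X
$$
whose zero set $Z$ has codimension at least $2$,
and we regard local frames of $F$ as vector fields vanishing exactly on $Z$.
The morphism of line bundles $F|_{X_0}\to T_{X_0/R_0}$ has no zeros in codimension one,
and is therefore an isomorphism. In particular, $Z\cap X_0=\emptyset$.

Let $\overline W\subset X\times X$ be the closure of $W_0:=X_0\times_{R_0}X_0$.
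It is an irreducible analytic set of dimension $4$,
being the image of an irreducible component of $\Gamma\times_R\Gamma$, where $\Gamma$ is the graph of $f$.
Let $W$ be its normalization, with projections $p_1,p_2\colon W\to X$.
The map $(p_1,p_2)$ is finite, and the exchange of factors lifts to $W$.
Since $X_0\to R_0$ is proper, we have
$$
W_0=p_1^{-1}(X_0)=p_2^{-1}(X_0).
$$
The closure in $W$ of the diagonal of $W_0$ is a prime Weil divisor, which we denote by $\Delta$.
We write $L_i:=p_i^*L$ and $F_i:=p_i^*F$.

\subsection{Extension of the bidifferential}\label{subsec3-2}

By Subsection \ref{subsec2-1}, $\beta$ is a meromorphic section of $-F_1-F_2$ over $W_0$,
with divisor $-2\Delta|_{W_0}$.

\begin{prop}\label{prop-ext}
In Setting \ref{setup}, the following hold$:$
\begin{itemize}
\item[$(1)$] $\beta$ extends to a meromorphic section of $-F_1-F_2$ on $W$, holomorphic on $W\setminus\Delta$, and
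$$\Div\beta=P-2\Delta$$
for an effective Weil divisor $P$ that is disjoint from $W_0$ and invariant under the exchange of factors.
\item[$(2)$] If $Z\ne\emptyset$, then $P\ne0$.
\item[$(3)$] Over $X\setminus Z$, the divisor $\Delta$ is a section of $p_1$ that does not meet $P$.
Along this section, $W$ is smooth and $p_1$ is a submersion.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $w\in W$ be a point with $p_1(w)\ne p_2(w)$.
Choose disjoint neighborhoods $U_i$ of $p_i(w)$ and frames $v_i$ of $F|_{U_i}$ for $i=1,2$.
By Lemma \ref{lem-flow} (1), there exist $\rho,r>0$ such that, for all $(x,y)\in W_0$ near $w$,
the integral curves
$$
g\colon\DD_\rho\to U_1\ \text{ of $v_1$ through $x$},\qquad
h\colon\DD_r\to U_2\ \text{ of $v_2$ through $y$}
$$
are defined and $h$ is injective.
Their images are disjoint. Both lie in the fiber of $f$ containing $x$ and $y$,
since this fiber is a compact curve to which $v_1$ and $v_2$ are tangent.
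Lemma \ref{lem-koebe} therefore yields
\begin{equation}\label{eq-bound}
|\beta(v_1(x),v_2(y))|\le\frac4{\rho r}.
\end{equation}
Since $W$ is normal, $\beta$ extends holomorphically across $w$ by Riemann's extension theorem.

We have now extended $\beta$ outside the analytic set $\{p_1=p_2\}\setminus W_0$.
This set is finite over $X\setminus X_0$, so it has codimension at least $2$ in $W$.
By normality, $\beta$ extends to a section of the reflexive sheaf $\OX_W(2\Delta-F_1-F_2)$.
Its zero divisor $P$ is disjoint from $W_0$, and is invariant because $\beta$ is symmetric.

(2) Let $a\in Z$. The fiber $p_1^{-1}(a)$ has positive dimension and $p_2$ is finite on it,
so it contains a point $w$ with $p_2(w)\ne a$.
By Lemma \ref{lem-flow} (2), as $(x,y)$ tends to $w$ we may let $\rho\to\infty$ in \eqref{eq-bound}
while keeping $r$ fixed. Hence $\beta(w)=0$.
The zero set of a holomorphic section of a line bundle has pure codimension one, so $w\in\Supp P$.

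(3) Around a point of $X\setminus Z$, take a flow box $U=B\times\DD_r$, where $B\subset\CC^2$ is a ball,
with coordinates $(s,t)$ in which $F$ is generated by $\partial/\partial t$. Consider the closed submanifold
$$
N:=\{((s,t),(s,t'))\mid s\in B,\ t,t'\in\DD_r\}\subset U\times U.
$$
Its points with $(s,t)\in X_0$ are dense and belong to $W_0$.
Since $\dim N=4$, it is an irreducible component of $\overline W\cap(U\times U)$.
Being smooth, it is identified with an open subset of the normalization $W$.
The subset $\{t=t'\}\subset N$ is a section of $p_1$ over $U$ that agrees with $\Delta$ over $U\cap X_0$;
taking closures, we see that it equals $\Delta\cap p_1^{-1}(U)$.
On $N$, we can write
$$
\beta=u(s,t,t')\,\frac{dt\otimes dt'}{(t-t')^2},
$$
where $u$ is holomorphic and $P=\Div u$.
If $(s,t)\in X_0$ and $z$ is an affine coordinate on the fiber that is finite at this point, then
$$
u(s,t,t)=\lim_{t'\to t}\frac{(t-t')^2\,z'(t)\,z'(t')}{(z(t)-z(t'))^2}=1.
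$$
By continuity, $u=1$ on all of $\{t=t'\}$, so $P$ does not meet this section.
\end{proof}

The next example, which is not used later, shows how $P$ detects degenerate fibers.

\begin{ex}
On the conics $\{xy=s\}$, we may take $x$ as an affine coordinate for $s\neq0$.
For two points $(x,y)$ and $(x',y')$ on the same conic, the substitution $x'=s/y'$ gives
$$
\beta=-\frac{s\,dx\otimes dy'}{(xy'-s)^2}.
$$
Thus $\beta$ vanishes on pairs of points lying in different components of the conic $\{xy=0\}$.
\end{ex}

\subsection{Non-vanishing of the holomorphic $2$-form}\label{subsec3-3}

\begin{theo}\label{theo-zero}
In Setting \ref{setup}, assume that $L=-K_X$ is nef. Then $\sigma$ vanishes nowhere.
\end{theo}

\begin{proof}
The zero set of $\sigma$ is $\Supp D\cup Z$.
By Proposition \ref{prop-ext} (2), it suffices to prove that $D=0$ and $P=0$.
Take a smooth form $\theta\in c_1(L)$, and put
$$
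\Omega:=p_1^*\omega^2\wedge p_2^*\theta.
$$
For a Weil divisor $G$ on $W$, we set $G\cdot\Omega:=\int_G\Omega$.
We also set $L_i\cdot\Omega:=\int_Wp_i^*\theta\wedge\Omega$.
These numbers do not depend on the choice of $\theta$.
Replacing $\theta$ by semi-positive forms in $c_1(L)+\e\{\omega\}$ and letting $\e\to0$, we find that
\begin{equation}\label{eq-pos}
L_2\cdot\Omega\ge0\quad\text{and}\quad G\cdot\Omega\ge0\ \text{ for every effective $G$}.
\end{equation}

\begin{claim}\label{claim1}
We have $D=0$, and $G\cdot\Omega=0$ for every component $G$ of $P$.
\end{claim}

\begin{proof}
Put $P':=P+p_1^*D+p_2^*D$. Proposition \ref{prop-ext} (1) gives $2\Delta\sim L_1+L_2+P'$.
By the Poincar\'e--Lelong formula,
$$
2\Delta\cdot\Omega=L_1\cdot\Omega+L_2\cdot\Omega+P'\cdot\Omega.
$$
(One may apply the formula on a resolution of $W$.
Exceptional divisors do not contribute, since their images in $W$ have dimension at most $2$.)
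As $L_2$ has degree $2$ on the fibers of $p_1\colon W_0\to X_0$, integration along these fibers gives
$$
L_1\cdot\Omega=2\int_X\theta\wedge\omega^2=2\Delta\cdot\Omega,
\qquad
p_1^*D\cdot\Omega=2\int_Xc_1(D)\wedge\omega^2.
$$
Hence $L_2\cdot\Omega+P'\cdot\Omega=0$.
By \eqref{eq-pos}, every component $G$ of $P'$ satisfies $G\cdot\Omega=0$.
In particular $\int_D\omega^2=0$, so $D=0$.
\end{proof}

\begin{claim}\label{claim2}
We have $P=0$.
\end{claim}

\begin{proof}
Suppose that $P\ne0$. A component of $P$ has a three-dimensional image in $X\times X$,
so one of its two projections has dimension at least $2$.
Since $P$ is symmetric and lies over $X\setminus X_0$,
some component of $P$ is mapped by $p_1$ onto a surface $H\subset X$.
Almost every point $x\in H$ has the following properties:
\begin{itemize}
\item[(a)] $x\notin Z$;
\item[(b)] $\dim p_1^{-1}(x)=1$;
\item[(c)] $L_2$ has degree zero on every curve in $\Supp P\cap p_1^{-1}(x)$.
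\end{itemize}
Indeed, (a) holds because $\dim Z\le1$.
For (b), the points with fibers of dimension at least $2$ form an analytic set of dimension at most $1$,
since $W$ is irreducible of dimension $4$.
For (c), only the components $G$ of $P$ with $p_1(G)=H$ meet $p_1^{-1}(x)$ for general $x$.
If $G_x$ denotes the fiber of such a component, then Claim \ref{claim1} and Fubini's theorem give
$$
\int_{x\in H}(L_2\cdot G_x)\,\omega^2=G\cdot\Omega=0.
$$
Since $L$ is nef, (c) follows.

Fix such a point $x$, and a small smooth disc $T\subset X$ through $x$ with $T\setminus\{x\}\subset X_0$.
The set $p_1^{-1}(T)$ is locally defined in $W$ by two equations,
so all of its components have dimension at least $2$.
It is a $\PP^1$-bundle over $T\setminus\{x\}$, and thus it is an irreducible surface by (b).
Let $\mu\colon M\to p_1^{-1}(T)$ be a resolution that is an isomorphism over the smooth locus.
The fibers of $M\to T$ are connected by Stein factorization.

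By (a) and Proposition \ref{prop-ext} (3), the divisor $\Delta$ induces a section $\Sigma$ of $M\to T$, and
$$
\Div(\mu^*\beta)=Q-2\Sigma,
$$
where $Q$ is an effective divisor with support $\mu^{-1}(\Supp P)$.
This support is non-empty, is contained in the fiber over $x$, and does not meet $\Sigma$.
Hence $Q^2<0$ by Lemma \ref{lem-zariski}.
On the other hand, $F=L$ by Claim \ref{claim1}, so $Q\sim2\Sigma-\mu^*L_1-\mu^*L_2$.
The three terms on the right have degree zero on $Q$:
the first is disjoint from $Q$, the second is pulled back from $T$, and the third has degree zero by (c).
Thus $Q^2=0$, a contradiction.
\end{proof}

The two claims prove Theorem \ref{theo-zero}.
\end{proof}

\section{Proof of the Main Results}\label{sec4}

\subsection{The MRC fibration and its base}\label{subsec4-1}

\begin{prop}\label{prop-base}
Let $X$ be as in Theorem \ref{theo-bundle}.
Then there is a $\PP^1$-bundle $\varphi\colon X\to S$ such that $S$ is a K3 surface or a complex torus,
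and $T_{X/S}\cong-K_X$.
\end{prop}

\begin{proof}
By Subsection \ref{subsec1-2}, we are in Setting \ref{setup}.
By Theorem \ref{theo-zero}, the form $\sigma$ embeds $-K_X$ as a line subbundle of $T_X$,
and the general fibers of $f$ are leaves of this subbundle.
Theorem \ref{theo-reeb} gives a submersion $\varphi\colon X\to S$ with $T_{X/S}\cong-K_X$.
Its fibers are diffeomorphic to one another, so it is a $\PP^1$-bundle.
The fiber integral $\varphi_*(\omega^2)$ is a K\"ahler form on $S$.
By \eqref{eq-forms} applied to $\varphi$, the form $\sigma$ is the pull-back of a $2$-form on $S$,
which again vanishes nowhere.
A compact K\"ahler surface with trivial canonical bundle is a K3 surface or a torus \cite[Chapter VI]{BHPV}.
\end{proof}

\subsection{Flat structures on $\PP^1$-bundles}\label{subsec4-2}

It remains to show that $\varphi$ is locally constant.
The last paragraph of the next proof is the rank-two case of Simpson's construction of flat connections
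\cite[Section 3]{Sim92}.

\begin{prop}\label{prop-flat}
Let $\varphi\colon X\to S$ be a $\PP^1$-bundle between compact K\"ahler manifolds.
If $T_{X/S}$ is nef, then $\varphi$ is locally constant.
\end{prop}

\begin{proof}
Let $E:=\varphi_*T_{X/S}$ be the rank-three bundle of vector fields on the fibers.
The discriminant
$$
q\big((az^2+bz+c)\,\partial/\partial z\big):=b^2-4ac
$$
is $\mathrm{PGL}_2(\CC)$-invariant, and so defines a non-degenerate holomorphic quadratic form on $E$.
In particular, $E\cong E^*$.
Consider the double cover
$$
\pi\colon X\times_SX\to\PP(E^*)
$$
sending $(x,y)$ to the line of vector fields with zero divisor $x+y$.
In a local trivialization this line is spanned by $(z-x)(z-y)\,\partial/\partial z$,
on which $q$ takes the value $(x-y)^2$.
Hence $\pi$ identifies $X\cong\Delta$ with the conic bundle $\{q=0\}\subset\PP(E^*)$, and
$$
\pi^*\OX_{\PP(E^*)}(2)\sim2\Delta\sim p_1^*T_{X/S}+p_2^*T_{X/S}
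$$
by \eqref{eq-diag}. Theorem \ref{theo-dps} (1) shows that $E^*\cong E$ is nef, so $E$ is numerically flat.

By Theorem \ref{theo-dps} (2), $E$ has a Hermitian flat subbundle $A\ne0$,
which we may choose with irreducible monodromy.
Holomorphic sections of Hermitian flat bundles on a compact manifold are parallel, by the maximum principle.
Thus $q|_A$ is parallel, and is either zero or non-degenerate by irreducibility.
If it is non-degenerate, then $E=A\oplus A^\perp$.
The direct summand $A^\perp$ is numerically flat and $q|_{A^\perp}$ is non-degenerate,
so we may repeat the argument with $A^\perp$. We end in one of two cases.

\smallskip
\textbf{Case 1}: \textit{$E$ is a $q$-orthogonal direct sum of Hermitian flat bundles.}
Then $E$ is flat and $q$ is parallel. Hence $X=\{q=0\}$ is locally constant over $S$.

\smallskip
\textbf{Case 2}: \textit{$E$ has a Hermitian flat subbundle $A\ne0$ with $q|_A=0$.}
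Since $q$ is non-degenerate of rank $3$, the bundle $A$ is a line bundle.
It defines a section $\Sigma\subset X$ of $\varphi$ with $\varphi^*A\cong T_{X/S}-2\Sigma$.
Both $T_{X/S}|_\Sigma$ and $\OX_X(\Sigma)|_\Sigma$ are the normal bundle of $\Sigma$,
which is therefore $A^*$.
Thus $X\cong\PP(V)$, where $V:=\varphi_*\OX_X(\Sigma)$ is an extension
$$
0\to\OX_S\to V\to A^*\to0.
$$
Represent the extension class in $H^1(S,A)$ by a harmonic $A$-valued $(0,1)$-form $\alpha$.
Since $S$ is K\"ahler and $A$ is Hermitian flat, $\alpha$ is closed for the flat connection $\nabla_A$.
Hence the connection
$$
\begin{pmatrix}d&\alpha\\0&\nabla_{A^*}\end{pmatrix}
$$
on the smooth bundle $\OX_S\oplus A^*$ is flat, and its $(0,1)$-part defines the holomorphic structure of $V$.
Therefore $X\cong\PP(V)$ is locally constant over $S$.
\end{proof}

Propositions \ref{prop-base} and \ref{prop-flat} together prove Theorem \ref{theo-bundle}.

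\subsection{Proof of Theorems \ref{theo-main} and \ref{theo-non-proj}}\label{subsec4-3}

\begin{proof}[Proof of Theorem \ref{theo-non-proj}]
We may assume that $c_1(X)\ne0$.
By Theorem \ref{theo-bundle}, $X$ is the $\PP^1$-bundle associated with a representation
$\tau\colon\pi_1(S)\to\mathrm{PSL}_2(\CC)$, where $S$ is a K3 surface or a torus.
A K3 surface is simply connected, so in the first case $X\cong S\times\PP^1$.

Let $S=\CC^2/\Lambda$, and lift the images under $\tau$ of a basis of $\Lambda$
to matrices $g_1,\dots,g_4\in\mathrm{SL}_2(\CC)$.
Since $g_ig_j=\pm g_jg_i$, the squares $g_i^2$ commute.
Hence $\tau|_{2\Lambda}$ lifts to a representation in $\mathrm{SL}_2(\CC)$.
It defines a bundle $\mathcal V$ of rank $2$ with trivial determinant on $S':=\CC^2/2\Lambda$,
and $X':=X\times_SS'\cong\PP(\mathcal V)$ is a finite \'etale cover of $X$.
The line bundle $\OX_{\PP(\mathcal V)}(2)\cong-K_{X'}$ is nef and $\mathcal V^*\cong\mathcal V$,
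so $\mathcal V$ is numerically flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
If $X$ is projective, the assertion is the theorem of Cao and H\"oring \cite{Cao19,CH19}.
If $c_1(X)=0$, we take the identity map of $X$.
In the remaining case, Theorem \ref{theo-bundle} provides the required fibration.
\end{proof}

\end{document}
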